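\documentclass[11pt]{article}
\usepackage[margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bX}{\mathbf{X}}
\newcommand{\mfl}{\mathfrak{l}}
\newcommand{\mfL}{\mathfrak{L}^-}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\Sext}{S_{\mathrm{ext}}}
\newcommand{\zo}{z^{\mathbf{0}}}

\title{Multi-indices coproducts via symmetric polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the formulae of Bruned and Hou for the
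Butcher--Connes--Kreimer and extraction-contraction coproducts on multi-indices,
for ODEs and singular SPDEs at once. The idea is to read a multi-index as a
monomial symmetric polynomial. The symmetry factors become the factorials of
Taylor's formula, and the adjoints of the derivations become vector fields. Their
coefficients are then found by differentiating a monomial, without reordering any
non-commuting derivatives.
\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

A multi-index records how often each derivative of the nonlinearity occurs in a
term of the expansion of a scalar equation. Otto, Sauer, Smith and Weber
\cite{OSSW} brought multi-indices into regularity structures \cite{H} as an
alternative to the decorated trees of \cite{BHZ}. They also describe free Novikov
algebras \cite{DL,BD} and scalar $B$-series \cite{BEH}.

Like trees, multi-indices carry two coproducts. The coproduct $\Delta$ of Linares,
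Otto and Tempelmayr \cite{LOT} governs recentering and corresponds to the
Butcher--Connes--Kreimer coproduct \cite{CK}. The extraction-contraction coproduct
$\Delta^{\!-}$ governs renormalisation, see \cite{CEM} for trees and \cite{L} for
multi-indices. Each is defined as the adjoint of a product. Zhu, Gao and Manchon
\cite{ZGM} found a formula for $\Delta$ in the ODE case. Bruned and Hou then treated
both coproducts in both settings. Their main result \cite[Theorem 1.1]{BH}, which we
reprove, can be summarised as follows.

\begin{theorem}[Bruned--Hou]\label{thm:main}
For ODE and for SPDE multi-indices, $\Delta z^\beta$ and $\Delta^{\!-}z^\beta$ are
explicit sums over splittings of $\beta$, weighted by symmetry factors. They can be
written with the derivations, as in \eqref{eq:BCK1} and \eqref{eq:E1}, or with their
adjoints, as in \eqref{eq:BCK2} and \eqref{eq:E2}. The adjoints are given by
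\eqref{eq:adj1}--\eqref{eq:adj3}.
\end{theorem}

The idea of our proof is easiest to see for ODEs. There a multi-index is a monomial
$z^\beta=z_{k_1}\cdots z_{k_N}$, and the derivation is $Dz_k=z_{k+1}$. The adjoint
$\bar D$ is not a derivation in the $z_k$, and its coefficients depend on $\beta$.
Now replace $z^\beta$ by the monomial symmetric polynomial
\[
m_\beta=y_1^{k_1}\cdots y_N^{k_N}+\text{its distinct permutations}.
\]
Then the adjoint is simply
\[
\bar D=\partial_{y_1}+\dots+\partial_{y_N}.
\]
For instance, $\bar D(z_0z_2)=2z_0z_1$ says that
$(\partial_{y_1}+\partial_{y_2})(y_1^2+y_2^2)=2(y_1+y_2)$. For SPDEs, each $y_j$ is
replaced by a point with more coordinates, and $\partial_y$ by the vector fields
\eqref{eq:fields}. Theorem~\ref{thm:main} stands for ten statements of \cite{BH},
which we obtain as follows.
\begin{itemize}
\item Adjoint maps \cite[Propositions 3.3, 5.2]{BH}: Proposition~\ref{prop:adj}.
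\item Formulae for $\Delta$ \cite[Propositions 3.1, 5.1, Theorems 3.5, 5.3]{BH}:
Theorem~\ref{thm:BCK}.
\item Formulae for $\Delta^{\!-}$
\cite[Propositions 3.8, 5.5, Theorems 3.10, 5.6]{BH}: Theorem~\ref{thm:EC}.
\end{itemize}

We keep from \cite{BH} the definitions, the use of duality, and the observation that
the symmetry factor is multiplicative. What changes is the computational part. In
\cite{BH}, a reordering formula for the non-commuting derivatives is first proved by
induction with the Chu--Vandermonde identity. Each of the three adjoints is then
found from an ansatz, by solving for its constants in terms of quotients of symmetry
factors. Here one commutator of vector fields and the Leibniz rule replace these
steps. The eight coproduct formulae then follow from a single splitting identity,
and the ODE case needs no argument of its own.

Among later works, the closest is that of Foissy \cite{F}. He obtains both
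coproducts for a single derivation, in a different normalisation, from an operad of
noncommutative multi-indices and the bialgebras attached to an operad. Our numbered
points play the role of the positions in his words. We need neither operads nor the
trees of \cite{ZGM}, and we cover the non-commuting derivations of the SPDE case.
Two of our ingredients have older sources. Encoding differential monomials by
symmetric polynomials is the symbolic method of Gelfand and Dikii \cite{GD,MNW},
used for free Novikov algebras in \cite{MS}. There $D$ is multiplication by the sum
of the variables, and our ODE picture is its transpose. The vector fields
\eqref{eq:fields} generate the shift of space-time and the addition of a polynomial
to the solution, the two actions on which \cite{LOT} is based.

Sections~\ref{sec:ODE} and~\ref{sec:SPDE} recall the definitions and identify ODE
multi-indices as a special case of SPDE multi-indices. The proof occupies the last
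two sections and uses no outside result. Section~\ref{sec:adj} introduces the
symmetric polynomials and computes the adjoints. Section~\ref{sec:cop} deduces the
coproducts.

\section{ODE multi-indices}\label{sec:ODE}

For a scalar equation $\dot u=g(u)$, let the variable $z_k$, $k\in\N$, stand for
$g^{(k)}(u)$. A \emph{multi-index} is a monomial $z^\beta=\prod_k z_k^{\beta(k)}$,
and $D$ is the derivation with $Dz_k=z_{k+1}$. We set
\[
|\beta|=\sum_k\beta(k),\quad \beta!=\prod_k\beta(k)!,\quad
[\beta]=\sum_k(1-k)\beta(k),\quad S(z^\beta)=\prod_k (k!)^{\beta(k)}.
\]
The multi-index is \emph{populated} if $[\beta]=1$, and $\CM$ is the set of
populated multi-indices. Polynomials in the $z_k$ carry the inner product
\begin{equation}\label{eq:inner}
\langle z^\alpha,z^\beta\rangle=S(z^\beta)\,\delta_{\alpha,\beta}.
\end{equation}

A \emph{forest} $F=z^{\beta_1}\odot\dots\odot z^{\beta_n}$ is a multiset of elements
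of $\CM$. The empty forest is written $\zo$. If $r_1,r_2,\dots$ are the
multiplicities of the distinct elements of $F$, we put
\begin{equation}\label{eq:SF}
\beta_F=\beta_1+\dots+\beta_n,\qquad \Sext(F)=\prod_j r_j!,\qquad
S(F)=\Sext(F)\,S(z^{\beta_F}).
\end{equation}
Distinct forests are orthogonal and $\langle F,F\rangle=S(F)$. Grafting and
simultaneous insertion are the products
\[
F\star_2 z^{\bar\beta}=z^{\beta_F}D^nz^{\bar\beta},\qquad
F\star_1 z^\alpha=\sum_{k_1,\dots,k_n\in\N}\Big(\prod_{i=1}^nD^{k_i}z^{\beta_i}\Big)
\,\partial_{z_{k_1}}\cdots\partial_{z_{k_n}}z^\alpha ,
\]
where the second is only taken for $|\alpha|=n$. The two coproducts are their
adjoints. Since the bases are orthogonal, this means that for $z^\beta\in\CM$,
\begin{align}
\Delta z^\beta&=z^\beta\otimes\zo+\sum_F\sum_{z^{\bar\beta}\in\CM}
\frac{\langle F\star_2z^{\bar\beta},z^\beta\rangle}{S(F)S(z^{\bar\beta})}\,
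F\otimes z^{\bar\beta},\label{eq:defBCK}\\
\Delta^{\!-}z^\beta&=\sum_{n\ge1}\ \sum_{F=z^{\beta_1}\odot\dots\odot z^{\beta_n}}\
\sum_{z^\alpha\in\CM_0,\ |\alpha|=n}
\frac{\langle F\star_1z^{\alpha},z^\beta\rangle}{S(F)S(z^{\alpha})}\,
F\otimes z^{\alpha}.\label{eq:defEC}
\end{align}
Here $\CM_0=\CM$, but the two sets will differ for SPDEs. The term
$z^\beta\otimes\zo$ is the convention of \cite{BH}, in both settings, for grafting
onto the empty multi-index.

\section{SPDE multi-indices}\label{sec:SPDE}

Following \cite{BD,BH}, consider an equation
$(\partial_t-\mathcal L)u=\sum_{\mfl\in\mfL}g^{\mfl}\,\xi_\mfl$ in $q=d+1$ space-time
variables. The set $\mfL$ is finite and contains $0$, and $g^\mfl$ depends on the
derivatives $u^{(\bn)}$, $\bn\in\N^q$. The derivatives of $g^\mfl$ are indexed by
words in the letters $b_1,\dots,b_q$, which stand for space-time derivatives, and the
letters $\bn\in\N^q$, which stand for $\partial_{u^{(\bn)}}$. These letters generate
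the unital algebra $\CA$ with relations
\begin{equation}\label{eq:rel}
b_ib_j=b_jb_i,\qquad \bn\,\mathbf m=\mathbf m\,\bn,\qquad
\bn\,b_i=b_i\,\bn+(\bn-e_i).
\end{equation}
Here $e_i$ is the $i$-th basis vector, and the last term is absent if
$\bn-e_i\notin\N^q$.

Let $\CA_c$ be the set of \emph{ordered words} $w=b^kv$, where $k\in\N^q$ and $v$ is
a commutative word in the letters $\bn$. They form a basis of $\CA$: they span by
\eqref{eq:rel}, and their independence also follows from \eqref{eq:taylor} below. We
write $v[\bn]$ for the multiplicity of $\bn$ in $v$, $|v|$ for the length of $v$, and
$w!=k!\prod_\bn v[\bn]!$.

There is one variable $z_a$ for each $a=(\mfl,w)\in\mfL\times\CA_c$, and the symbol
$z_{(\mfl,w)}$ is extended linearly to $w\in\CA$. For a monomial
$z^\beta=\prod_az_a^{\beta(a)}$ we set
\[
[\beta]=\sum_{\mfl,k,v}(1-|v|)\,\beta(\mfl,b^kv),\qquad
S(z^\beta)=\prod_{\mfl,w}(w!)^{\beta(\mfl,w)}.
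\]
Then $|\beta|$, $\beta!$, $\CM$, the inner product and forests are defined as in
Section~\ref{sec:ODE}. The set $\CM_0$ consists of the populated multi-indices in the
variables $z_{(0,w)}$ alone.

Each letter $c$ defines a derivation $D^c$ by $D^cz_{(\mfl,w)}=z_{(\mfl,cw)}$. As in
\cite{BH}, we also write $\partial_i$ for $D^{b_i}$ and $D^{(\bn)}$ for $D^{\bn}$.
Adjoints are marked by a bar, so that for $w=b^k\bn_1\cdots\bn_r$,
\begin{equation}\label{eq:Dw}
D^w=\partial^kD^{(\bn_1)}\cdots D^{(\bn_r)},\qquad
\bar D^w=\bar D^{(\bn_r)}\cdots\bar D^{(\bn_1)}\bar\partial^k .
\end{equation}
The map $D^w$ preserves $|\beta|$. It lowers $[\beta]$ by $r$, because the relations
\eqref{eq:rel} preserve the number of letters from $\N^q$.

Grafting now uses \emph{marked forests}
$F=\partial^k\,z^{\beta_1}D^{(\bn_1)}\odot\dots\odot z^{\beta_n}D^{(\bn_n)}$. Such a
symbol consists of $k\in\N^q$ and a multiset of pairs
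$(z^{\beta_i},\bn_i)\in\CM\times\N^q$. We put $w_F=b^k\bn_1\cdots\bn_n$. We keep
\eqref{eq:SF}, except that $\Sext(F)=k!\prod_jr_j!$, where the $r_j$ are the
multiplicities of the pairs. The products are
\begin{equation}\label{eq:products}
F\star_2z^{\bar\beta}=z^{\beta_F}D^{w_F}z^{\bar\beta},\qquad
F\star_1z^\alpha=\sum_{w_1,\dots,w_n\in\CA_c}\Big(\prod_{i=1}^nD^{w_i}z^{\beta_i}\Big)
\,\partial_{z_{(0,w_1)}}\cdots\partial_{z_{(0,w_n)}}z^\alpha .
\end{equation}
In the first, $F$ is marked. In the second, $F$ is unmarked, $z^\alpha\in\CM_0$ and
$|\alpha|=n$. The coproducts are again given by \eqref{eq:defBCK}, now over marked
forests, and by \eqref{eq:defEC}. These sums may be infinite, and all identities
between them are meant coefficient by coefficient.

\begin{remark}\label{rem:ODE}
These definitions make sense for $q=0$ and $\mfL=\{0\}$. Then there is no letter
$b_i$ and exactly one letter $\bn$, so the marks carry no information. With
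$z_k=z_{(0,\bn^k)}$ and $D=D^{(\bn)}$, we get back exactly Section~\ref{sec:ODE}.
From now on $q\ge0$ is arbitrary.
\end{remark}

\section{Explicit formulae for the adjoint maps}\label{sec:adj}

A \emph{point} $p$ consists of a label in $\mfL$ and coordinates $x=(x_1,\dots,x_q)$
and $y=(y_\bn)_{\bn\in\N^q}$. A polynomial in $p$ is a finite linear combination of
the monomials
\[
p^a=\mathbf 1_{\mfl}\,x^ky^v,\qquad a=(\mfl,b^kv),
\]
where $\mathbf 1_\mfl$ is the indicator of the label $\mfl$ and
$y^v=\prod_\bn y_\bn^{v[\bn]}$. To each letter we attach a vector field:
\begin{equation}\label{eq:fields}
X_{b_i}=\partial_{x_i},\qquad
X_\bn=\sum_{\ell\in\N^q,\ \ell\le\bn}\frac{x^\ell}{\ell!}\,\partial_{y_{\bn-\ell}}.
\end{equation}
If one thinks of $y_{\mathbf m}$ as $u^{(\mathbf m)}(x)$, then $X_\bn$ describes the
effect of adding $x^\bn/\bn!$ to $u$. For ODEs there is only $\partial_y$. For any
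word $w=c_1\cdots c_s$, ordered or not, and any polynomial $f$ in $p$, set
\begin{equation}\label{eq:action}
z_{(\mfl,w)}[f]=(X_{c_s}\cdots X_{c_1}f)(\mfl,0,0).
\end{equation}

\begin{lemma}\label{lem:one}
Definition \eqref{eq:action} respects the relations \eqref{eq:rel}, and
\[
(D^cz_a)[f]=z_a[X_cf],\qquad z_a[p^{a'}]=S(z_a)\,\delta_{a,a'}.
\]
\end{lemma}

\begin{proof}
The $X_{b_i}$ commute with each other. So do the $X_\bn$, whose coefficients do not
depend on $y$. Differentiating these coefficients in $x_i$ gives
$X_{b_i}X_\bn=X_\bn X_{b_i}+X_{\bn-e_i}$, without the last term if
$\bn-e_i\notin\N^q$. These are the relations \eqref{eq:rel} read from right to left,
as \eqref{eq:action} requires. The first identity is then \eqref{eq:action} for the
word $cw$.

For $w=b^kv$, the derivative $\partial_x^k$ acts first. The remaining fields $X_\bn$
do not differentiate in $x$, so we may put $x=0$ in them, which turns $X_\bn$ into
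$\partial_{y_\bn}$. Hence
\begin{equation}\label{eq:taylor}
z_{(\mfl,b^kv)}[f]=(\partial_y^v\partial_x^kf)(\mfl,0,0),
\end{equation}
which gives the second identity.
\end{proof}

To a multi-index of degree $|\beta|=N$ we attach a symmetric polynomial in $N$
points,
\[
m_\beta=\sum_{(a_1,\dots,a_N)\,:\ z_{a_1}\cdots z_{a_N}=z^\beta}
p_1^{a_1}\cdots p_N^{a_N}.
\]
The $m_\beta$ are the sums over the orbits of monomials under permutation of the
points. So $m:z^\beta\mapsto m_\beta$ is a linear bijection from the homogeneous
polynomials of degree $N$ in the $z_a$ onto the symmetric polynomials in $N$ points.

For such a symmetric polynomial $f$, define the number $(z_{a_1}\cdots z_{a_N})[f]$
by applying $z_{a_j}[\,\cdot\,]$ in the point $p_j$ for every $j$. By symmetry the
order of the factors does not matter, and we extend the notation linearly. Finally,
let $\bX_c=X_c^{(1)}+\dots+X_c^{(N)}$, where $X_c^{(j)}$ is $X_c$ acting in $p_j$.
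This operator preserves symmetric polynomials.

To state the coefficients, we write for $a\ne a'$
\[
T_{a\to a'}\,z^\beta=\frac{\beta(a')+1}{\beta(a)}\,z_{a'}\partial_{z_a}z^\beta
=(\beta(a')+1)\,\frac{z_{a'}}{z_a}\,z^\beta
\]
if $\beta(a)\ge1$, and $T_{a\to a'}\,z^\beta=0$ otherwise.

\begin{proposition}\label{prop:adj}
For every letter $c$, the adjoint of $D^c$ is $\bar D^c=m^{-1}\bX_c\,m$. Explicitly,
\begin{align}
\bar\partial_i&=\sum_{\mfl,\,k\ge e_i,\,v}k_i\;
T_{(\mfl,b^kv)\to(\mfl,b^{k-e_i}v)},\label{eq:adj1}\\
\bar D^{(\bn)}&=\sum_{\mfl,k,v}\ \sum_{\ell\le k,\ \ell\le\bn}
\frac{v[\bn-\ell]+1}{\ell!}\;
T_{(\mfl,b^{k-\ell}(\bn-\ell)v)\to(\mfl,b^kv)}.\label{eq:adj2}
\end{align}
For ODEs, the last formula reads
\begin{equation}\label{eq:adj3}
\bar Dz^\beta=\sum_{k\ge1,\ \beta(k)\ge1}k\,\frac{\beta(k-1)+1}{\beta(k)}\,
z_{k-1}\partial_{z_k}z^\beta .
\end{equation}
\end{proposition}

\begin{proof}
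Since $D^c$ preserves the degree, we may fix the degree $N$. By Lemma~\ref{lem:one},
$(z_{a_1}\cdots z_{a_N})[f]$ is $S(z_{a_1}\cdots z_{a_N})$ times the coefficient of
$p_1^{a_1}\cdots p_N^{a_N}$ in $f$. Thus
$z^\alpha[m_\beta]=\langle z^\alpha,z^\beta\rangle$. The Leibniz rule for $D^c$ and
Lemma~\ref{lem:one}, used in each point, now give
\[
\langle D^cz^\alpha,z^\beta\rangle=(D^cz^\alpha)[m_\beta]=z^\alpha[\bX_cm_\beta]
=\langle z^\alpha,m^{-1}\bX_cm_\beta\rangle .
\]
This is the first claim.

The scalars in \eqref{eq:adj1} and \eqref{eq:adj2} are the matrix entries of $X_c$ in
the basis $(p^a)$, because
\[
\partial_{x_i}(x^ky^v)=k_i\,x^{k-e_i}y^v,\qquad
\frac{x^\ell}{\ell!}\partial_{y_{\bn-\ell}}\big(x^{k-\ell}y_{\bn-\ell}\,y^v\big)
=\frac{v[\bn-\ell]+1}{\ell!}\,x^ky^v .
\]
It remains to apply a matrix unit $p^a\mapsto p^{a'}$ to $m_\beta$ and to sum over
the points. The result is zero if $\beta(a)=0$. Otherwise we obtain the monomials of
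$m(z^\beta z_{a'}/z_a)$, and each of them arises once from each of its $\beta(a')+1$
points with exponent $a'$. In both cases the result is $m(T_{a\to a'}z^\beta)$.
\end{proof}

\begin{example}
Take $q=1$ and a single label, so that the letters are $b,(0),(1),\dots$ In two
points $(x,y)$ and $(x',y')$, the multi-index $z_bz_{(0)}$ becomes $xy_0'+x'y_0$.
Since $X_{(1)}=\partial_{y_1}+x\partial_{y_0}$, the operator $\bX_{(1)}$ sends this
polynomial to $2xx'$. Hence $\bar D^{(1)}(z_bz_{(0)})=2z_b^2$, in agreement with
$D^{(1)}z_b^2=2z_bz_{b(1)}+2z_bz_{(0)}$.
\end{example}

\begin{remark}
Here are two consequences which the proof does not need. First, the Leibniz rule in
\eqref{eq:taylor}, applied to $X_\bn f$, gives the reordering formula
\cite[Proposition 4.3]{BH}:
\[
D^{(\bn)}z_{(\mfl,b^kv)}=\sum_{\ell\le k,\ \ell\le\bn}\binom k\ell
z_{(\mfl,b^{k-\ell}(\bn-\ell)v)}.
\]
Second, all the iterated adjoints come from one substitution. For $h\in\R^q$ and a
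finitely supported family $\eta=(\eta_\bn)$, let $\tau$ be the map
$(x,y_\bn)\mapsto(x+h,\,y_\bn+\sum_\ell\eta_{\bn+\ell}\,x^\ell/\ell!)$, which keeps
the label. By \eqref{eq:Dw} and Taylor's formula,
\[
\sum_{w=b^kv}\frac{h^k\eta^v}{w!}\,m(\bar D^wz^\beta)
=e^{\sum_\bn\eta_\bn\bX_\bn}\,e^{\sum_ih_i\bX_{b_i}}\,m_\beta
=m_\beta(\tau p_1,\dots,\tau p_N).
\]
For ODEs the right-hand side is $m_\beta(y_1+\eta,\dots,y_N+\eta)$. Generating
functions for the ODE coefficients, in the normalisation of \cite{ZGM}, are studied
in \cite{ZLG}.
\end{remark}

\section{Explicit formulae for the multi-indices coproducts}\label{sec:cop}

For polynomials $P_1,\dots,P_n$ in the $z_a$ we have the splitting identity
\begin{equation}\label{eq:split}
\langle P_1\cdots P_n,z^\beta\rangle
=\sum_{\beta=\hat\beta_1+\dots+\hat\beta_n}\ \prod_{i=1}^n
\langle P_i,z^{\hat\beta_i}\rangle ,
\end{equation}
where the splittings are ordered. Indeed, by multilinearity we may take the $P_i$ to
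be monomials. As $S$ is multiplicative, both sides then equal $S(z^\beta)$ if
$P_1\cdots P_n=z^\beta$, and vanish otherwise. We apply \eqref{eq:split} to the two
products \eqref{eq:products}.

\begin{theorem}\label{thm:BCK}
Let $z^\beta\in\CM$. With $F$ running over the marked forests such that
$\hat\beta=\beta-\beta_F\ge0$,
\begin{align}
\Delta z^\beta&=z^\beta\otimes\zo+\sum_F\sum_{z^{\bar\beta}\in\CM}
\frac{S(z^\beta)}{S(F)S(z^{\bar\beta})}\,
\frac{\langle D^{w_F}z^{\bar\beta},z^{\hat\beta}\rangle}{S(z^{\hat\beta})}\,
F\otimes z^{\bar\beta}\label{eq:BCK1}\\
&=z^\beta\otimes\zo+\sum_F\frac1{\Sext(F)}\,F\otimes\bar D^{w_F}z^{\hat\beta}.
\label{eq:BCK2}
\end{align}
The empty forest contributes $\zo\otimes z^\beta$. For ODEs, the sum runs over the
splittings $\beta=\beta_1+\dots+\beta_n+\hat\beta$ with the $\beta_i$ populated and
unordered, and $D^{w_F}=D^n$.
\end{theorem}

\begin{proof}
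By \eqref{eq:split} with $P_1=z^{\beta_F}$ and $P_2=D^{w_F}z^{\bar\beta}$, the
numerator in \eqref{eq:defBCK} vanishes unless $\hat\beta\ge0$, and then it equals
$S(z^{\beta_F})\langle D^{w_F}z^{\bar\beta},z^{\hat\beta}\rangle$. Writing
$S(z^{\beta_F})=S(z^\beta)/S(z^{\hat\beta})$ gives \eqref{eq:BCK1}. Writing
$S(z^{\beta_F})=S(F)/\Sext(F)$ gives \eqref{eq:BCK2}, because
\[
\sum_{z^{\bar\beta}\in\CM}
\frac{\langle z^{\bar\beta},\bar D^{w_F}z^{\hat\beta}\rangle}{S(z^{\bar\beta})}\,
z^{\bar\beta}=\bar D^{w_F}z^{\hat\beta}.
\]
This orthogonal expansion needs only populated monomials: if $F$ has $n$ elements,
then $[\hat\beta]=1-n$, and $\bar D^{w_F}$ raises $[\,\cdot\,]$ by $n$.
\end{proof}

\begin{example}
Take the ODE multi-index $z^\beta=z_0^2z_1z_2$. Each line of the table is obtained by
applying $\sum_j\partial_{y_j}$ to $m_{\hat\beta}$ once or twice.
\[
\begin{array}{c|c|c|c|c}
F&\Sext(F)&z^{\hat\beta}&m_{\hat\beta}&\bar D^nz^{\hat\beta}\\ \hline
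z_0&1&z_0z_1z_2&\sum_{i\ne j}y_i^2y_j&2z_0^2z_2+4z_0z_1^2\\
z_0z_1&1&z_0z_2&y_1^2+y_2^2&2z_0z_1\\
z_0^2z_2&1&z_1&y_1&z_0\\
z_0\odot z_0&2&z_1z_2&y_1^2y_2+y_1y_2^2&6z_0z_1\\
z_0\odot z_0z_1&1&z_2&y_1^2&2z_0
\end{array}
\]
We recover \cite[Example 3.2]{BH}:
\begin{align*}
\Delta z^\beta={}&z^\beta\otimes\zo+\zo\otimes z^\beta
+z_0\otimes(2z_0^2z_2+4z_0z_1^2)+2z_0z_1\otimes z_0z_1\\
&+z_0^2z_2\otimes z_0+3(z_0\odot z_0)\otimes z_0z_1+2(z_0\odot z_0z_1)\otimes z_0.
\end{align*}
\end{example}

\begin{theorem}\label{thm:EC}
Let $z^\beta\in\CM$, and number the elements of each forest once and for all. Then
\[
\Delta^{\!-}z^\beta=\sum_{n\ge1}\ \sum_{F=z^{\beta_1}\odot\dots\odot z^{\beta_n}}\
\sum_{\substack{w_1,\dots,w_n\in\CA_c\\ z^\alpha:=\prod_iz_{(0,w_i)}\in\CM_0}}
E\;F\otimes z^\alpha ,
\]
where $E=E(F,w_1,\dots,w_n,z^\beta)$ is the following sum over ordered splittings:
\begin{align}
E&=\sum_{\beta=\hat\beta_1+\dots+\hat\beta_n}
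\frac{\alpha!\,S(z^\beta)}{S(F)S(z^\alpha)}\prod_{i=1}^n
\frac{\langle D^{w_i}z^{\beta_i},z^{\hat\beta_i}\rangle}{S(z^{\hat\beta_i})}
\label{eq:E1}\\
&=\sum_{\beta=\hat\beta_1+\dots+\hat\beta_n}
\frac{\alpha!}{\Sext(F)S(z^\alpha)}\prod_{i=1}^n
\frac{\langle z^{\beta_i},\bar D^{w_i}z^{\hat\beta_i}\rangle}{S(z^{\beta_i})}.
\label{eq:E2}
\end{align}
For ODEs, the words $w_i$ are integers $k_i$, with $D^{w_i}=D^{k_i}$ and
$z^\alpha=\prod_iz_{k_i}\in\CM$.
\end{theorem}

\begin{proof}
Since $|\alpha|=n$, the derivative
$\partial_{z_{(0,w_1)}}\cdots\partial_{z_{(0,w_n)}}z^\alpha$ equals $\alpha!$ if
$z^\alpha=\prod_iz_{(0,w_i)}$, and vanishes otherwise. By \eqref{eq:split} with
$P_i=D^{w_i}z^{\beta_i}$, such a tuple $(w_1,\dots,w_n)$ contributes
\[
\frac{\alpha!}{S(F)S(z^\alpha)}\sum_{\beta=\hat\beta_1+\dots+\hat\beta_n}\
\prod_{i=1}^n\langle D^{w_i}z^{\beta_i},z^{\hat\beta_i}\rangle
\]
to the coefficient of $F\otimes z^\alpha$ in \eqref{eq:defEC}. This is \eqref{eq:E1}
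because $S(z^\beta)=\prod_iS(z^{\hat\beta_i})$, and it is \eqref{eq:E2} because
$S(F)=\Sext(F)\prod_iS(z^{\beta_i})$.
\end{proof}

Proposition~\ref{prop:adj} and Theorems~\ref{thm:BCK} and~\ref{thm:EC} prove
Theorem~\ref{thm:main} for SPDEs when $q=d+1$, and for ODEs by Remark~\ref{rem:ODE}.

\begin{example}
Take the ODE multi-index $z^\beta=z_0^2z_2$. For $n=1$ we get $z^\beta\otimes z_0$.
For $n=2$, only $F=z_0\odot z_0z_1$ with $(k_1,k_2)=(0,1)$ contributes, and $E=2$
because $\bar D(z_0z_2)=2z_0z_1$. For $n=3$ we have $F=z_0\odot z_0\odot z_0$. Since
$\bar D^2z_2=2z_0$, each of the three orderings of $(0,0,2)$ gives $E=1/3$. Hence
\[
\Delta^{\!-}(z_0^2z_2)=z_0^2z_2\otimes z_0+2(z_0\odot z_0z_1)\otimes z_0z_1
+(z_0\odot z_0\odot z_0)\otimes z_0^2z_2 .
\]
\end{example}

\end{document}
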